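# A short proof of sharp stability for the adjoint Finner inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett and Oh proved that a near-extremiser of the adjoint Finner inequality is close, together with its marginals, to a multiple of the indicator function of a product set. We give a short self-contained proof that uses only Hölder's inequality, Fubini's theorem and one-variable calculus. It also shows that a deficit $\delta$ forces a distance $O(\delta^{1/2})$. This exponent is optimal, which answers a question of Bennett and Oh. We also give a short deduction of their improved lower bound for the $k$-plane transform.

## 1. Introduction

Let $d\ge2$, and let $(\Omega,\mu)$ be the product of $\sigma$-finite measure spaces $(\Omega_i,\mu_i)$, $i\in[d]=\{1,\dots,d\}$. For $T\subseteq[d]$, give $\Omega_T=\prod_{i\in T}\Omega_i$ the product measure, with $\Omega_\emptyset$ a point of mass one.

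The *marginal* $h_T$ of a function $h$ is obtained by integrating out the variables outside $T$. Its integrals and norms are taken over $\Omega_T$, but in pointwise formulas we also regard it as a function on $\Omega$.

Fix $0<p<1$, sets $S_1,\dots,S_m\subseteq[d]$, and numbers $w_j,\theta_j,p_j\in(0,1]$ such that
$$
\sum_{j:\,i\in S_j}w_j=1\quad(i\in[d]),\qquad \sum_j\theta_j=1,\qquad \theta_j\Big(\frac1{p_j}-1\Big)=w_j\Big(\frac1p-1\Big). \tag{1}
$$
We call these the *data*. In the notation of [3], $w_j=1/q_j$. The adjoint Finner inequality of Bennett and Tao [4] states that, for $f\ge0$,
$$
\|f\|_p\le\prod_{j=1}^m\|f_{S_j}\|_{p_j}^{\theta_j}. \tag{2}
$$

As in [3], we assume that the sets $M_i=\{j:i\in S_j\}$ are distinct. Each has total $w$-weight one, so none contains another. Thus
$$
\text{for all } i\ne i' \text{ there is a } j \text{ with } i\notin S_j \text{ and } i'\in S_j. \tag{3}
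$$

**Theorem 1.** *There are $C,\delta_0>0$, depending only on the data, with the following property. Let $f\ge0$, $0<\|f\|_p<\infty$ and $0\le\delta\le\delta_0$, and suppose that*
$$
\|f\|_p\ge(1-\delta)\prod_{j=1}^m\|f_{S_j}\|_{p_j}^{\theta_j}. \tag{4}
$$
*Then there are $c>0$ and sets $E_i\subseteq\Omega_i$ of positive finite measure such that $F=c1_{E_1\times\dots\times E_d}$ satisfies*
$$
\|f-F\|_p\le C\sqrt\delta\,\|f\|_p,\qquad \|(f-F)_{S_j}\|_{p_j}\le C\sqrt\delta\,\|f_{S_j}\|_{p_j}\quad(1\le j\le m).
$$
*For every choice of the data, the exponent $1/2$ is best possible.*

### Previous results

Bennett and Tao [4] deduced (2) from Finner's inequality [7] and found the extremisers in the Loomis–Whitney case. The main theorem of Bennett and Oh [3, Theorem 1.4] is Theorem 1 with $C\sqrt\delta$ replaced by a quantity tending to zero with $\delta$. They note that their proof gives some power of $\delta$, probably not the best one, and raise the question of the optimal exponent.

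Theirs is the only proof I know of. It starts from Aldaz's stable Hölder inequality [1] and proves an $L^2$ stability theorem for Finner's inequality. It then converts $L^2$ estimates into pointwise estimates outside exceptional sets. Finally, it applies (2) to an auxiliary function to show that one constant $c$ serves for all the marginals.

Kovač and Rogers [8, Theorem 1.4(b)] had earlier shown that autocorrelation functions which nearly extremise the adjoint Loomis–Whitney inequality are close to tensor products. They too use stability of the forward inequality. Forward stability theorems are due to Ellis, Friedgut, Kindler and Yehudayoff [6] for sets, to Cook and Dembo [5] for Finner's inequality, and to Ammari [2] for extremisable Euclidean Brascamp–Lieb data.

### What is new

The proof and the optimal exponent are new. No earlier stability theorem is used.

We measure every error by a single relation $A\approx B$, meaning that $A/B$ is close to $1$ under the probability density proportional to $f^p$. Such relations can be multiplied, divided and raised to powers like identities. Between densities, they also pass to marginals. The product structure then follows by cancelling a factor in one relation (Step 2), which replaces the stability theorem for Finner's inequality. The constants for the marginals are matched by substitution (Step 4). None of these operations loses a power of $\delta$.

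The factorisation in Step 1 is the one by which Bennett and Tao prove (2). The plan of showing first that $f$ is a product, and then that its factors are flat, comes from their analysis of equality and is also followed in [3]. The estimate in Step 1 is of Pinsker type; Pinsker's inequality was used for Loomis–Whitney stability in [6].

## 2. Proof of Theorem 1

Normalise $\|f\|_p=1$, so that $\rho=f^p$ is a probability density. Write $\mathbb E$ for integration against $\rho\,d\mu$, and put $\rho_i=\rho_{\{i\}}$ and $\eta=\sqrt\delta$. Implied constants depend only on the data, and $\delta_0$ is taken sufficiently small.

### Two tools

Let $\ell(t)=\min(1,|\log t|)$. For functions $A,B$ that are positive and finite a.e. on $\{f>0\}$, write
$$
A\approx B\quad\text{if}\quad \mathbb E\,\ell(A/B)=O(\eta).
$$
We have $\ell(st)\le\ell(s)+\ell(t)$ and $\ell(t^r)\le\max(1,|r|)\,\ell(t)$. So these relations may be chained, multiplied and raised to fixed real powers. We do this a number of times bounded in terms of $d$ and $m$. For constants, $A\approx B$ means $A/B=1+O(\eta)$.

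If $a\ge0$ is a function on $\Omega_T$ with $\int a\le1$, then
$$
\int(\rho_T-a)_+\ \le\ \mathbb E\,\ell(a/\rho_T)\ \le\ 2\|\rho_T-a\|_1\ \le\ 4\int(\rho_T-a)_+ . \tag{5}
$$
The first two inequalities follow from $(1-t)_+\le\ell(t)\le2|1-t|$, and the third from $\int a\le\int\rho_T$. For such $a$, therefore, $a\approx\rho_T$ just means $\|\rho_T-a\|_1=O(\eta)$.

The second tool is Finner's argument [7]. If $g_j$ are probability densities on $\Omega_{S_j}$ and $T\subseteq[d]$, then
$$
\Big(\prod_j g_j^{w_j}\Big)_T\le\prod_j (g_j)_{S_j\cap T}^{\,w_j},\qquad \int_{\Omega_T}\prod_j (g_j)_{S_j\cap T}^{\,w_j}\le1. \tag{6}
$$
To see this, integrate out the variables one at a time, starting with those outside $T$. Each time, apply Hölder's inequality to the factors containing that variable. Their exponents sum to one by (1).

### Step 1. Using the hypothesis

Let $N_j=\|f_{S_j}\|_{p_j}$. These numbers are positive, and finite by (4). Define
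$$
g_j=\Big(\frac{f_{S_j}}{N_j}\Big)^{p_j},\qquad u_j=\frac{f\,g_j}{f_{S_j}}\quad(1\le j\le m),\qquad u_0=\prod_{j=1}^m g_j^{w_j},
$$
with $u_j=0$ where $f_{S_j}=0$. By Fubini's theorem, these functions and all the $\rho_T$ are positive and finite a.e. on $\{f>0\}$. For $j\ge1$, $u_j$ is a probability density with marginal $(u_j)_{S_j}=g_j$. By (6), $\int u_0\le1$.

Take the weights $\alpha_0=1-p$ and $\alpha_j=p\theta_j$. By (1), $(1-p)w_j+p\theta_j=p\theta_j/p_j$. The marginals of $f$ therefore cancel in the product
$$
\prod_{j=0}^m u_j^{\alpha_j}=\rho\prod_{j=1}^mN_j^{-p\theta_j}\ge(1-\delta)\rho .
$$
The weights sum to one, and the ratios $t_j=u_j/\rho$ satisfy $\mathbb E\,t_j\le1$. Hence
$$
\mathbb E\sum_{j=0}^m\alpha_j\,(t_j-1-\log t_j)\le-\log(1-\delta)=O(\eta^2).
$$
Since $t-1-\log t\ge\ell(t)^2/e$ for all $t>0$, the Cauchy–Schwarz inequality gives
$$
u_j\approx\rho\qquad(0\le j\le m). \tag{7}
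$$
Taking marginals does not increase $L^1$ distances, so (5) gives $g_j\approx\rho_{S_j}$. Substituting this into $\rho\approx u_0$, we obtain
$$
\rho\approx G:=\prod_j\rho_{S_j}^{\,w_j}. \tag{8}
$$

### Step 2. The density $\rho$ is nearly a product

Let $T\subseteq[d]$. By (6), the function $a=\prod_j\rho_{S_j\cap T}^{\,w_j}$ on $\Omega_T$ satisfies $a\ge G_T$ and $\int a\le1$, and likewise $\int G\le1$. By (8) and (5),
$$
\int(\rho_T-a)_+\le\int(\rho_T-G_T)_+\le\int(\rho-G)_+=O(\eta),
$$
so $\rho_T\approx a$. Divide both sides by $\prod_{i\in T}\rho_i$ and use (1). In terms of $R_T=\rho_T/\prod_{i\in T}\rho_i$, the result is
$$
R_T\approx\prod_jR_{S_j\cap T}^{\,w_j}.
$$

We show that $R_T\approx1$ by induction on $|T|$. If $|T|\le1$, then $R_T=1$. If $|T|\ge2$, the factors with $T\not\subseteq S_j$ are $\approx1$ by induction. This leaves $R_T\approx R_T^{\,s}$, where $s=\sum_{j:\,T\subseteq S_j}w_j$. By (1) and (3) we have $s<1$, so $R_T\approx1$. Thus
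$$
\rho_T\approx\prod_{i\in T}\rho_i\qquad(T\subseteq[d]). \tag{9}
$$
In particular, by (5), the product density $\Pi=\prod_{i=1}^d\rho_i$ satisfies $\|\rho-\Pi\|_1=O(\eta)$.

### Step 3. Each factor is nearly uniform on a set

Fix $i$, and use (3) to choose $j$ with $i\notin S_j$. The relation $u_j\approx f^p$ rearranges to
$$
\rho\approx(f_{S_j}/g_j)^{p/(1-p)},
$$
and the right side does not depend on $x_i$. Divide by $\prod_{i'\ne i}\rho_{i'}$ and use (9). This gives $\rho_i\approx W$ for a function $W$ that does not depend on $x_i$. (Set $W=1$ wherever its formula does not give a positive finite value.)

Since $\ell\le1$ and $\|\rho-\Pi\|_1=O(\eta)$, we also have $\int\ell(W/\rho_i)\,\Pi\,d\mu=O(\eta)$. By Fubini's theorem we can fix the variables other than $x_i$ so that the resulting value $\lambda_i$ of $W$ satisfies
$$
\int\ell(\lambda_i/\rho_i)\,\rho_i\,d\mu_i=O(\eta),\qquad\text{that is,}\qquad\rho_i\approx\lambda_i .
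$$

Let $E_i=\{\lambda_i/e\le\rho_i\le e\lambda_i\}$. Both on and off $E_i$ we have $|\rho_i-\lambda_i1_{E_i}|\le2\rho_i\,\ell(\lambda_i/\rho_i)$. Hence $\|\rho_i-\lambda_i1_{E_i}\|_1=O(\eta)$, and so $\lambda_i\mu_i(E_i)=1+O(\eta)$. It follows that $0<\mu_i(E_i)<\infty$ and
$$
\rho_i\approx\frac1{\mu_i(E_i)},\qquad\Big\|\rho_i-\frac{1_{E_i}}{\mu_i(E_i)}\Big\|_1=O(\eta). \tag{10}
$$
Put $E=E_1\times\dots\times E_d$ and $b=1_E/\mu(E)$. Replacing the factors of $\Pi$ one at a time gives
$$
\|f^p-b\|_1=O(\eta). \tag{11}
$$

### Step 4. Conclusion

Let $c=\mu(E)^{-1/p}$ and $F=c1_E$, so that $F^p=b$. Put $v_j=\prod_{i\in S_j}\mu_i(E_i)$. The marginal $F_{S_j}$ equals $h_j:=c\mu(E)/v_j$ on $\prod_{i\in S_j}E_i$ and vanishes elsewhere.

By (7), (9) and (10), we have $u_j\approx\rho\approx1/\mu(E)$, $f\approx c$ and $g_j\approx\rho_{S_j}\approx1/v_j$. Therefore
$$
f_{S_j}=\frac{fg_j}{u_j}\approx h_j,\qquad N_j^{p_j}=\frac{(f_{S_j})^{p_j}}{g_j}\approx h_j^{p_j}v_j .
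$$
The last relation is between constants, so $(F_{S_j}/N_j)^{p_j}=(1+O(\eta))\,b_{S_j}$. Also $\|g_j-b_{S_j}\|_1\le\|u_j-b\|_1=O(\eta)$ by (5), (7) and (11). Together these give
$$
\big\|(f_{S_j}/N_j)^{p_j}-(F_{S_j}/N_j)^{p_j}\big\|_1=O(\eta). \tag{12}
$$

It remains to remove the powers. For $A,B\ge0$ and $0<r<1$, the mean value theorem gives $|A-B|\le r^{-1}|A^r-B^r|\,(A^r+B^r)^{1/r-1}$. Hölder's inequality then gives the standard estimate
$$
\|A-B\|_r\le r^{-1}\,\|A^r-B^r\|_1\,\|A^r+B^r\|_1^{1/r-1}.
$$
Apply it to (11) with $r=p$ and to (12) with $r=p_j$. The last factor is $O(1)$ in both cases, so
$$
\|f-F\|_p=O(\eta),\qquad\|f_{S_j}-F_{S_j}\|_{p_j}=O(\eta)\,N_j .
$$
These are the required estimates.

### Optimality of the exponent

Take $\Omega=[0,1]^d$ and a small $t>0$. Let $f=1+t$ where $x_1<1/2$, and $f=1-t$ elsewhere. Each marginal of $f$ is either $1$ or this same function of $x_1$. All norms in (4) are therefore $1+O(t^2)$, and (4) holds with $\delta=O(t^2)$.

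For any $c$, one of the values $1\pm t$ is at distance at least $t$ from both $0$ and $c$. Hence $\|f-c1_E\|_p\ge2^{-1/p}t$ for every $c$ and $E$. This rules out every exponent larger than $1/2$. $\qquad\blacksquare$

**Remark (the case $d=1$).** The assumption $d\ge2$ is implicit in [3, Theorem 1.4]. Indeed, if $d=1$, all $S_j=\{1\}$ and all $p_j=p$, then (2) is an identity and stability fails. In every other case with $d=1$, our proof works. Some $u_j$ is then a constant multiple of $f^r$ with $r\ne p$. So (7) shows that $\rho$ is $\approx$ a constant, which serves as $W$ in Step 3.

## 3. The $k$-plane transform

This section is not needed for Theorem 1. It recovers the principal application in [3].

For $\pi$ in the Grassmannian $\mathcal G_{k,d}$ and $y\in\pi^\perp$, let $T_{k,d}f(\pi,y)=\int_\pi f(x+y)\,dx$. Let $d\pi$ be the invariant probability measure on $\mathcal G_{k,d}$.

**Theorem 2** (Bennett and Oh [3, Theorem 1.10]). *Let $1\le k<d$ and $0<p,q<1$, with $(d-k)(1/q-1)=d(1/p-1)$. There is $D=D(p,k,d)>0$ such that, for all measurable $f\ge0$ on $\mathbb R^d$,*
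$$
\log\|f\|_p\le-D+\int_{\mathcal G_{k,d}}\log\|T_{k,d}f(\pi,\cdot)\|_q\,d\pi .
$$

As in [3], we compare two coordinate frames that differ by the rotation $R$ through $45^\circ$ in the $(x_1,x_2)$-plane. By the invariance of Haar measure, this one rotation suffices. In place of the Brascamp–Lieb–Luttinger inequality used in [3], we use the monotone parametrisation familiar from proofs of the Brunn–Minkowski inequality.

**Lemma 3.** *Let $P,P'\subseteq\mathbb R^2$ be product sets of positive finite measure, and let $Q=RP'$. Then*
$$
\big\|\,1_P/|P|-1_Q/|Q|\,\big\|_1\ge3-2\sqrt2 .
$$

*Proof.* We may take all sets to be Borel. Since $R^2$ preserves product sets, the roles of $P$ and $Q$ are symmetric, and we may assume $|Q|\le|P|$. Write
$$
P=A\times B,\qquad Q=\{(x,y):x+y\in U,\ x-y\in V\},\qquad L=|A|+|B|.
$$
Then $|U||V|=2|Q|\le2|A||B|\le L^2/2$. After reflecting $y$ if necessary, we have $|U|\le L/\sqrt2$.

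Let $x(s)$ and $y(t)$, for $s,t\in(0,1)$, be the quantile functions of the uniform distributions on $A$ and $B$. For $s'>s$ we have $x(s')-x(s)\ge|A|(s'-s)$, and similarly for $y$. So for fixed $h$, the map $s\mapsto x(s)+y(s+h)$ expands distances by a factor of at least $L$. The preimage of $U$ under this map thus has measure at most $|U|/L\le1/\sqrt2$. It also lies in an interval of length $1-|h|$. Therefore
$$
\frac{|P\cap Q|}{|P|}\le\big|\{(s,t):x(s)+y(t)\in U\}\big|\le\int_{-1}^1\min\Big(\frac1{\sqrt2},\,1-|h|\Big)\,dh=\sqrt2-\frac12 .
$$
The $L^1$ distance in the lemma is at least $2(1-|P\cap Q|/|P|)\ge3-2\sqrt2$. $\qquad\blacksquare$

*Proof of Theorem 2.* By monotone convergence and homogeneity, we may assume that $f$ is bounded and compactly supported, with $\|f\|_p=1$. Let $S_1,\dots,S_m$ be all the subsets of $[d]$ of size $d-k$, and put
$$
\theta_j=\frac1m,\qquad w_j=\frac d{m(d-k)},\qquad p_j=q.
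$$
Then (1) and (3) hold. For $\omega\in SO(d)$, let
$$
\Delta(\omega)=\frac1m\sum_j\log\|(f\circ\omega)_{S_j}\|_q .
$$
By (2), $\Delta\ge0$. The mean of $\Delta$ over $SO(d)$ is the integral in the theorem.

Suppose that $\Delta(\omega)+\Delta(\omega R)\le\delta\le\delta_0$. Then both $f\circ\omega$ and $f\circ\omega\circ R$ satisfy (4). By (11), there are product sets $E,E'$ such that $(f\circ\omega)^p$ is within $O(\sqrt\delta)$ in $L^1$ of the uniform densities on both $E$ and $RE'$. Taking marginals on the $(x_1,x_2)$-plane contradicts Lemma 3 once $\delta=\delta(p,k,d)>0$ is small enough.

For this $\delta$, we therefore have $\Delta(\omega)+\Delta(\omega R)>\delta$ for every $\omega$. Averaging over $SO(d)$ proves the theorem with $D=\delta/2$. $\qquad\blacksquare$

## References

1. J. M. Aldaz, *A stability version of Hölder's inequality*, J. Math. Anal. Appl. 343 (2008), 842–852.
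2. B. Ammari, *Sharp quantitative stability of extremizable Brascamp–Lieb inequalities*, arXiv:2611.39551 (2026).
3. J. Bennett and S. Oh, *Stability for the adjoint Finner inequality and improved lower bounds on the $k$-plane transform*, arXiv preprint, October 2026.
4. J. Bennett and T. Tao, *Adjoint Brascamp–Lieb inequalities*, Proc. London Math. Soc. 129 (2024); arXiv:2306.16558.
5. N. A. Cook and A. Dembo, *Typical structure of sparse exponential random graph models*, Ann. Appl. Probab. 34 (2024); arXiv:2208.06397.
6. D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, *Geometric stability via information theory*, Discrete Analysis (2016); arXiv:1510.00258.
7. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992), 1893–1901.
8. V. Kovač and K. M. Rogers, *Estimates for $L^p$ variants of Gowers norms*, arXiv:2609.08916 (2026).
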